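\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Labels for $\Gamma$-Free Matrices from Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary matrix is $\Gamma$-free if it avoids the ordered submatrix
$\Gamma=\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$.
Chakraborty and Jo recently proved that the $N$ rows and columns of such a
matrix can be given $O(\log^2N)$-bit labels from which each entry is decoded in
constant time, and that this length is optimal. We give a short proof of their
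theorem.

An entry equals $1$ exactly when its row and column are connected in the
bipartite graph of the top-left submatrix ending at that entry. We name each
connected component by its smallest vertex in a random order. With probability
at least $1/2$, every row and column then meets only $O(\log N)$ names, and its
label lists them.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Call a binary matrix \emph{$\Gamma$-free} if no two rows and two columns, kept
in their given order, intersect in the pattern
$\Gamma=\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$.
Up to reordering rows and columns, these are the totally balanced
matrices~\cite{AF84}. They describe both chordal bipartite
graphs~\cite{GG78,AF84} and strongly chordal graphs~\cite{Far83}.

In an \emph{adjacency labeling scheme}, each vertex receives a bit string, and
the strings of two vertices must suffice to decide whether they are
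adjacent~\cite{KNR92}. Counting the graphs in a class bounds the label length
from below, but the bound can be far from tight, even for hereditary
classes~\cite{HH22}.

Spinrad~\cite{Spi95} proved that there are $2^{\Theta(m\log^2m)}$ $\Gamma$-free
matrices of order $m$, and asked whether the two graph classes above have
$O(\log^2n)$-bit labels. Chakraborty and Jo~\cite{CJ26} settled the question
with the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CJ26}}]\label{thm:main}
Let $M$ be a $p\times q$ $\Gamma$-free matrix and let $N=p+q$. The rows and
columns of $M$ can be given labels of $O(\log^2N)$ bits so that $M(i,x)$ is
computed from the labels of row $i$ and column $x$ in $O(1)$ time on the word
RAM. In the worst case, $\Omega(\log^2N)$ bits are necessary.
\end{theorem}

Their proof represents $M$ by a sequence of rooted forests. It splits each
forest into paths according to rounded subtree sizes, proves a stability
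theorem for these paths, and uses it to pass path identifiers from one forest
to the next.

\paragraph{Our results.}
We prove Theorem~\ref{thm:main} without forests, path decompositions, or
inherited identifiers. The upper bound rests on two lemmas, each proved in one
paragraph, and treats rows and columns alike. Randomness serves only to select
one permutation: the decoder is deterministic and always correct, and the size
and query bounds hold in the worst case. The only result we use without proof
is the fusion tree~\cite{FW93}, which, as in~\cite{CJ26}, replaces a binary
search in the decoder.

Chakraborty and Jo also prove results beyond Theorem~\ref{thm:main}, including
a sharper size bound when one dimension is much smaller than the other, and a
deterministic $O(pq)$-time construction of the labels and of the least
$\Gamma$-free supermatrix. We do not reprove those results. Our encoder is a
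Las Vegas algorithm.

\section{Overview of Techniques}
\label{sec:overview}

View $M$ as a bipartite graph on its rows and columns, and give the vertices
distinct priorities. For a cell $(i,x)$, keep only the first $i$ rows and the
first $x$ columns. Let $f_i(x)$ be the smallest priority in the component of
row $i$, and $g_x(i)$ the smallest priority in the component of column $x$. We
show that these two components coincide exactly when $M(i,x)=1$, so an entry is
decoded by testing whether $f_i(x)=g_x(i)$.

For instance, take the example matrix of~\cite[Section~2.1]{CJ26}, with row
priorities $7,8,6,2$ and column priorities $9,5,3,4,1$. Then
\[
M=\begin{pmatrix}1&0&1&0&1\\0&1&0&1&0\\1&1&1&1&1\\0&1&1&1&1\end{pmatrix},\quad
\bigl(f_i(x)\bigr)=
\begin{pmatrix}7&7&3&3&1\\8&5&5&4&4\\6&5&3&3&1\\2&2&2&2&1\end{pmatrix},\quad
\bigl(g_x(i)\bigr)=
\begin{pmatrix}7&5&3&4&1\\7&5&3&4&1\\6&5&3&3&1\\6&2&2&2&1\end{pmatrix}.
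\]
The last two matrices agree precisely at the ones of $M$.

As $x$ increases, $f_i(x)$ is the minimum over a growing set. Under random
priorities, such a minimum is unlikely to change more than $O(\log N)$ times.
Row $i$ can therefore store the whole function $f_i$, and column $x$ can store
$g_x$.

\paragraph{Organization.}
Section~\ref{sec:model} fixes notation. Sections~\ref{sec:connectivity}
and~\ref{sec:priorities} prove the two lemmas, Section~\ref{sec:labels} combines
them, and Section~\ref{sec:optimality} supplies the lower bound. The remaining
sections, on construction time, applications, and earlier work, are not needed
for Theorem~\ref{thm:main}.

\section{Model and Notation}
\label{sec:model}

Throughout, $M$ is a binary matrix with $p\ge1$ rows and $q\ge1$ columns, and
$N=p+q$. We write $[k]=\{1,\dots,k\}$ and take logarithms to base two. Being
$\Gamma$-free means that, for all rows $h<j$ and columns $a<b$,
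\begin{equation}\label{eq:gamma}
M(h,a)=M(h,b)=M(j,a)=1\quad\Longrightarrow\quad M(j,b)=1.
\end{equation}

The model is that of~\cite{CJ26}. A single decoder serves all matrices, and it
must output $M(i,x)$ given nothing but the labels of row $i$ and column $x$. It
runs on a word RAM with multiplication and has random access to both labels.
Words have $w=\Theta(\log N)$ bits, with a constant large enough that
$w\ge4\log N$.

\begin{definition}
The \emph{prefix graph} $G_{i,x}$ has vertices $r_1,\dots,r_i,c_1,\dots,c_x$,
and an edge $r_hc_a$ for each $h\le i$ and $a\le x$ with $M(h,a)=1$. We denote
by $R_i(x)$ and $C_x(i)$ the vertex sets of the components of $G_{i,x}$ that
contain $r_i$ and $c_x$, respectively.
\end{definition}

\section{Connectivity in $\Gamma$-Free Matrices}
\label{sec:connectivity}

The upper bound uses $\Gamma$-freeness only through the following lemma.

\begin{lemma}\label{lem:connectivity}
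If $M$ is $\Gamma$-free, then $M(i,x)=1$ if and only if $R_i(x)=C_x(i)$.
\end{lemma}

\begin{proof}
If $M(i,x)=1$, then $r_i$ and $c_x$ are adjacent in $G_{i,x}$. Conversely, let
$P$ be a shortest path from $r_i$ to $c_x$ in $G_{i,x}$, and suppose that it
has more than one edge. Choose an edge $r_hc_a$ of $P$ that minimizes $h+a$.
This is not the first edge of $P$: the first edge uses row $i$, and the second
uses the same column and an earlier row. By symmetry, it is not the last edge
either. So $P$ or its reverse contains a subpath $c_b\,r_h\,c_a\,r_j$, and
minimality gives $b>a$ and $j>h$. By~\eqref{eq:gamma}, $r_jc_b$ is an edge,
and it shortens $P$. This contradiction shows that $P$ is the single edge
$r_ic_x$.
\end{proof}

\section{Random Priorities}
\label{sec:priorities}

A \emph{chain} is a family of nonempty sets that is totally ordered by
inclusion. The next lemma is the classical bound on the number of records in a
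random permutation~\cite{Ren62}.

\begin{lemma}\label{lem:records}
Fix $N$ chains of subsets of an $N$-element set $V$, and let $\pi\colon V\to[N]$
be a uniformly random bijection. With probability at least $1/2$, the function
$S\mapsto\min\pi(S)$ takes at most $2\log(2N)$ values on each of the chains.
\end{lemma}

\begin{proof}
Consider one chain, and list $V$ as $v_1,\dots,v_N$ so that each of its sets is
an initial segment. Let $t_j\in[j]$ be the position of $\pi(v_j)$ when
$\pi(v_1),\dots,\pi(v_j)$ are sorted increasingly. The minimum over an initial
segment is attained at some $v_j$ with $t_j=1$, so the number of values is at
most $K=|\{j:t_j=1\}|$. The map $\pi\mapsto(t_1,\dots,t_N)$ is a bijection onto
$[1]\times\dots\times[N]$, since $t_j$ says where to insert $v_j$ into the order
of the earlier elements. Hence the $t_j$ are independent and uniform, and
\[
\mathbb E\bigl[2^K\bigr]=\prod_{j=1}^N\Bigl(1+\frac1j\Bigr)=N+1.
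\]
Markov's inequality gives $\Pr[K>2\log(2N)]\le(N+1)/(4N^2)\le1/(2N)$. A union
bound over the $N$ chains finishes the proof.
\end{proof}

\section{Row and Column Labels}
\label{sec:labels}

Each label will hold a step function. To evaluate it in constant time, we use
a standard data structure.

\begin{theorem}[Fredman--Willard~\cite{FW93}]\label{thm:fusion}
On a word RAM with multiplication, any $k\ge1$ pairs of words
$(\text{key},\text{value})$ with distinct keys can be stored in $O(k)$ words so
that, given $z$, the pair with the largest key not exceeding $z$ is found in
$O(1+\log k/\log w)$ worst-case time. This structure, a fusion tree, can be
built in time polynomial in $k$ and $w$.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Adding vertices and edges to a graph can only enlarge a component. So each row
$i$ and each column $x$ gives a chain,
\[
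R_i(1)\subseteq\dots\subseteq R_i(q)
\qquad\text{or}\qquad
C_x(1)\subseteq\dots\subseteq C_x(p),
\]
of subsets of $V=\{r_1,\dots,r_p,c_1,\dots,c_q\}$. Fix a bijection $\pi$ that
satisfies the conclusion of Lemma~\ref{lem:records} for these $N$ chains, and
put
\[
f_i(x)=\min\pi(R_i(x)),\qquad g_x(i)=\min\pi(C_x(i)).
\]
Distinct components of $G_{i,x}$ are disjoint and so have distinct minima. By
Lemma~\ref{lem:connectivity},
\begin{equation}\label{eq:test}
M(i,x)=1\quad\Longleftrightarrow\quad f_i(x)=g_x(i).
\end{equation}

The function $f_i$ is nonincreasing and takes at most $2\log(2N)$ values. For
each value, form the pair $(y,f_i(y))$, where $y$ is the first argument at which
it is taken. Then $f_i(x)$ is the value in the pair with the largest key
$y\le x$. The label of row $i$ consists of the index $i$ and a fusion tree on
these pairs, with all its auxiliary words. The label of column $x$ consists of
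$x$ and the corresponding fusion tree for $g_x$. Each label has $O(\log N)$
words, that is, $O(\log^2N)$ bits.

The decoder reads $i$ and $x$, looks up $f_i(x)$ in the row label and $g_x(i)$
in the column label, and applies~\eqref{eq:test}. Each tree has at most
$2\log(2N)\le w$ keys, so this takes $O(1)$ time.
\end{proof}

\section{Information-Theoretic Optimality}
\label{sec:optimality}

As in~\cite{CJ26}, optimality follows from the lower half of Spinrad's
count. We include its proof for completeness and claim no novelty in this
section; we believe that the block recursion below is also Spinrad's. Let
$\gamma(m)$ be the number of $\Gamma$-free $m\times m$ matrices.

\begin{lemma}[after Spinrad~\cite{Spi95}]\label{lem:count}
If $m=2^k$, then $\log\gamma(m)\ge mk(k-5)/4$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be $\Gamma$-free, $Q$ a permutation matrix, and $J$ the all-one
matrix, all of order $m$. Suppose that
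\[
\begin{pmatrix}Q&A\\B&J\end{pmatrix}
\]
contains a copy of $\Gamma$. Its lower-right zero is not in $J$, so the copy
lies within the top half or within the left half. In the first case its left
column has two ones and so misses $Q$, which puts the copy inside $A$. In the
second case its top row misses $Q$, which puts the copy inside $B$. Both are
impossible. Hence $\gamma(2m)\ge m!\,\gamma(m)^2$.

Put $u_k=2^{-k}\log\gamma(2^k)$. Since $m!\ge(m/4)^m$, we get
$u_{k+1}\ge u_k+(k-2)/2$. Summing from $u_0\ge0$ gives $u_k\ge k(k-5)/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose that labels of at most $\ell$ bits suffice for all $\Gamma$-free
matrices with $p+q=N$. Let $m=2^k$ be the largest power of two with $2m\le N$.
A $\Gamma$-free matrix of order $m$ stays $\Gamma$-free when $N-2m$ zero rows
are appended, and it is then determined by the labels of its original $2m$ rows
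and columns. Each label is one of fewer than $2^{\ell+1}$ strings, so
$2m(\ell+1)\ge\log\gamma(m)$. Lemma~\ref{lem:count} gives
$\ell+1\ge k(k-5)/8$. As $k>\log N-2$, we conclude that $\ell=\Omega(\log^2N)$.
\end{proof}

\section{Construction Time}
\label{sec:construction}

The encoder never needs to compute a component explicitly.

\begin{proposition}\label{prop:construction}
A Las Vegas algorithm constructs the labels of Section~\ref{sec:labels} in
expected time $O(pq+N\log^{O(1)}N)$.
\end{proposition}

\begin{proof}
Set $R_i(0)=\{r_i\}$ and $C_x(0)=\{c_x\}$. If $M(i,x)=0$, then
Lemma~\ref{lem:connectivity} gives $c_x\notin R_i(x)$ and $r_i\notin C_x(i)$, so
$R_i(x)=R_i(x-1)$ and $C_x(i)=C_x(i-1)$. If $M(i,x)=1$, then
\[
R_i(x)=C_x(i)=R_i(x-1)\cup C_x(i-1),
\]
because a shortest path from any vertex of this component to the set
$\{r_i,c_x\}$ ends at one of these two vertices and avoids the other.

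Now draw $\pi$, and let each row and column initially hold its own priority.
Scan $M$ in row-major order. At each entry equal to $1$, replace the numbers
held by its row and its column with the smaller of the two. By the recurrences
above, just after cell $(i,x)$, row $i$ holds $f_i(x)$ and column $x$ holds
$g_x(i)$. One scan thus finds all steps of all $N$ functions in $O(pq)$ time.
Start again if some function takes more than $2\log(2N)$ values. By
Lemma~\ref{lem:records}, the expected number of scans is at most two. Each of
the $N$ fusion trees is then built in $\log^{O(1)}N$ time.
\end{proof}

\section{Applications}
\label{sec:applications}

The answer to Spinrad's labeling question follows by the same reductions as
in~\cite{CJ26}.

\begin{corollary}[\cite{CJ26}]
Chordal bipartite graphs and strongly chordal graphs on $n$ vertices have
adjacency labels of $O(\log^2n)$ bits with constant query time.
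\end{corollary}

\begin{proof}
The biadjacency matrix of a chordal bipartite graph is $\Gamma$-free under
suitable row and column orders~\cite{GG78,AF84}. Give each vertex its label from
Theorem~\ref{thm:main} and a bit naming its side. For a strongly chordal graph,
the adjacency matrix with ones added on the diagonal is $\Gamma$-free under a
suitable vertex order~\cite{Far83}. Give each vertex both its row label and its
column label.
\end{proof}

\section{Related Work}
\label{sec:prior}

\paragraph{$\Gamma$-free matrices and connectivity.}
The closest work is that of Chakraborty and Jo~\cite{CJ26}, whose forests are
the transitive reductions of reachability relations studied by
Spinrad~\cite{Spi95}. Our sets are closely related to theirs: the columns in
$C_x(i)$ are the descendants of $x$ in their $i$th forest. The idea of storing a
short list of changes in a label and searching it with a fusion tree comes from
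their column labels. What differs is how names are assigned. Their identifiers
must be coordinated along the entire forest sequence, whereas our name for a
set depends only on the set and on $\pi$, so a row and a column agree on it
automatically.

Lemma~\ref{lem:connectivity} is a bipartite analogue of the description of
elimination fill-in by paths, due to Rose, Tarjan, and Lueker~\cite{RTL76}. Its
proof adapts the standard argument that a $\Gamma$-free matrix is totally
balanced; see~\cite{AF84,Lub87}.

\paragraph{Random minima.}
Representing a set by its first element in a random order is the min-hash
technique of Cohen~\cite{Coh97} and Broder~\cite{Bro97}. In particular, Cohen's
\emph{least-element lists} record the successive minima of growing balls around
a vertex and have logarithmic expected length. Our labels are such lists, with
components of prefix graphs in place of balls. The contribution of this paper
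is the observation that, by Lemma~\ref{lem:connectivity}, two of these lists
determine a matrix entry exactly.

\section{Conclusion and Further Directions}
\label{sec:conclusion}

Optimal labels for $\Gamma$-free matrices follow from one shortest-path argument
and one random permutation. Without the fusion trees, our labels have at most
$(4+o(1))\log^2N$ bits, while Section~\ref{sec:optimality} gives a lower bound
of $(1/8-o(1))\log^2N$. We do not know the right constant. We also do not know
whether a suitable permutation can be found deterministically in $O(pq)$ time.

\end{document}
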